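# Sharp bounds for the cyclicity of weight-homogeneous centers at every order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gavrilov, Giné and Grau bounded the number of limit cycles that bifurcate from a weight-homogeneous polynomial center under a perturbation of degree $d$, assuming that the first Melnikov function is nonzero. We replace this assumption by an arbitrary order $k$ and obtain sharp bounds. For perturbations linear in the small parameter we find the exact maximum for all $k$, $d$ and all weights. For analytic perturbations we find its exact asymptotics. For each individual center we determine the maximum up to $O(k)$ when $d\ge Ck$. For the linear center we show that Iliev's bound is attained whenever $d\ge 6k$.

## 1. Introduction

### 1.1 Setting

Let $p,q$ be coprime positive integers and $Q=\max(p,q)$. Exchanging $x$ and $y$ if necessary, we assume that **$p$ is odd**. Put $\Phi_r(x,y)=(r^px,r^qy)$ for $r\neq0$. A polynomial $F$ has *weight* $w$ if $F\circ\Phi_r=r^wF$. A polynomial vector field $X$ has *weight* $\omega$ if $\Phi_r^*X=r^\omega X$.

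A *center of type $(p,q)$* is such a field whose orbits in $\mathbb R^2\setminus\{0\}$ are all closed curves. Every weight-homogeneous polynomial center has this form [5]. It need not be Hamiltonian or have a meromorphic first integral.

A *perturbation of degree $d$* is a family $X+Y_\varepsilon$, where $Y_\varepsilon$ is a polynomial field of degree at most $d$, analytic in $\varepsilon$, and $Y_0=0$. It is a *pencil* if $Y_\varepsilon=\varepsilon Y$. It has *order $k$* if its displacement function is $\varepsilon^kM_k+O(\varepsilon^{k+1})$ with $M_k\not\equiv0$. Its *cyclicity* is
$$\sup_{\mathcal K}\ \limsup_{\varepsilon\to0}\ \#\{\text{limit cycles of }X+Y_\varepsilon\text{ contained in }\mathcal K\},$$
where $\mathcal K$ runs over the compact subsets of $\mathbb R^2\setminus\{0\}$. A perturbation with no finite order has zero displacement and zero cyclicity.

Let $Z(X;k,d)$ be the largest cyclicity of a perturbation of $X$ of order $k$ and degree $d$, or $0$ if there is none. Let $Z(k,d)$ be its supremum over all centers of all types. Define $Z^{\rm pen}(k,d)$ in the same way, using only pencils.

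### 1.2 Previous results

**First order.** The main theorem of Gavrilov, Giné and Grau [5] is
$$Z(1,d)\le (d+1)(d+4)/2-1 .$$
Li, Llibre, Yang and Zhang [9] gave first-order bounds for centers with coprime components and showed that they are best possible at first order. Giné, Grau and Llibre [6] improved the first-order bounds for arbitrary weight-homogeneous centers.

**Higher order.** Iliev [7] proved $Z(X;k,d)\le\lfloor k(d-1)/2\rfloor$ for the linear center, with equality for $k\le3$. Buică, Giné and Llibre [1] gave upper bounds at every order for the centers $(x^2+y^2)^m(-y\partial_x+x\partial_y)$. Françoise, He and Xiao [4] gave explicit upper bounds at every order, in terms of $k,d,p,q$, for all *Hamiltonian* weight-homogeneous centers. For non-Hamiltonian centers I know only low-order results on particular systems, such as [10].

A recent preprint [12] states that the number of limit cycles is bounded in terms of the total degree $\max(d,\deg X)$. We do not use it.

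### 1.3 New results

For $j\ge1$ put
$$W_j=\{pi+ql:\ i,l\ge0,\ j\le i+l\le j(d+1)\},$$
$$W_j^*=\{w\in W_j:\ w\equiv p+q \bmod 2\},\qquad N_j=|W_j^*|.$$
The set $W_j$ is the $j$-fold sumset of $W_1$. Indeed, a monomial of degree between $j$ and $j(d+1)$ is a product of $j$ monomials of degrees between $1$ and $d+1$.

**Theorem 1 (all centers, all orders).** A perturbation of order $k$ and degree $d$ of a center $X$ of type $(p,q)$ has cyclicity at most $N_1+\dots+N_k-1$. If it is a pencil, or if $\deg X\le d$, its cyclicity is at most $N_k-1$.

The main results say that these bounds are sharp.

**Theorem 2 (exact answer for pencils).** Let $p,q$, $k\ge1$ and $d\ge0$ be such that $N_k\geq1$. There are a center $X$ of type $(p,q)$ with coprime components and a divergence-free field $Y$ of degree at most $d$ such that $X+\varepsilon Y$ has order $k$ and cyclicity $N_k-1$. Consequently
$$
Z^{\rm pen}(k,d)=\frac{k^2d(d+2)}4+
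\begin{cases}
k(d+1), & k\text{ even},\\[2pt]
kd+\dfrac{2k-1}{4}, & k\text{ odd},\ d\text{ odd},\\[6pt]
\dfrac{k(d+1)-1}{2}, & k\text{ odd},\ d\text{ even}.
\end{cases}
$$

For $k=1$, Theorems 1 and 2 show that the optimal constant in the theorem of [5] is $(d^2+6d+1)/4$ for odd $d$ and $(d^2+4d)/4$ for even $d$. For $d=0$ and even $k$, Theorem 2 gives $k$ limit cycles from a *constant* perturbation. So without a restriction on the order there is no bound in terms of $d$ alone, for any $d$.

**Theorem 3 (analytic perturbations).** As $k+d\to\infty$ with $k,d\ge1$,
$$Z(k,d)\sim \frac{k(k+1)(2k+1)\,d(d+2)}{24}.$$

The centers constructed for Theorems 2 and 3 have large degree. The next theorem treats a fixed center.

**Theorem 4 (each individual center).**

(a) For every center $X$ of type $(p,q)$ there is a constant $C$ such that
$$\bigl|Z(X;k,d)-\tfrac12\,Q\,kd\bigr|\le Ck\qquad\text{for all }k\ge1,\ d\ge Ck .$$

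(b) For the linear center, $Z(X;k,d)=\lfloor k(d-1)/2\rfloor$ for all $k\ge1$ and $d\ge6k$.

Taking $k=\lfloor d/C\rfloor$ in (a), every center produces at least $cd^2$ limit cycles for large $d$, with $c=c(X)>0$. First-order perturbations of a fixed center produce only $O(d)$. All our lower bounds are realized by hyperbolic limit cycles.

The case $k=1$ of these theorems overlaps with [6, 9], and the Hamiltonian case of Theorem 1 overlaps with [1, 4, 7]. To my knowledge, the following are new: Theorem 1 for non-Hamiltonian centers and $k\ge2$, and all the lower bounds at arbitrary order. I do not obtain an explicit bound independent of $k$ for fixed $X$ and $d$.

**Methods.** Theorem 1 extends the scaling argument of [5]. Theorems 2 and 3 follow from a realization theorem (Theorem 6): the finite jets of the half-return map, as a function of the perturbation parameters, can be prescribed by choosing the center. Its proof combines a rank argument from control theory (see Krener [8]) with centers that move very slowly near finitely many rays. Slow regions are used to create limit cycles in other settings in [3, 11]. Theorem 4 uses linearization along a family of centers, in the spirit of Christopher [2].

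## 2. The upper bound

### 2.1 Coordinates

Put $E=px\partial_x+qy\partial_y$ and $\sigma=\Phi_{-1}$. A *ray* is a curve $\{\Phi_rz:r>0\}$ with $z\ne0$. Let $X$ be a center of weight $\omega$, and put
$$\Omega=\omega+p+q .$$

The polynomial $V=\det(E,X)$ has weight $\Omega$. If $V(z)=0$ with $z\ne0$, then $X$ is tangent to the whole ray through $z$, which is impossible for a center. So $V$ has constant sign off the origin. Since $V\circ\sigma=(-1)^\Omega V$, we get
$$\Omega\text{ is even},\qquad \omega\equiv p+q\pmod 2. \tag{1}$$

Reversing time if necessary, assume that $X$ turns counterclockwise. Let $\gamma(\theta)$ be the solution with $\gamma(0)=(0,-1)$, and let $T$ be its period. It is a simple closed curve transverse to the rays, so it meets each ray once. Hence
$$(t,\theta)\mapsto\Phi_{e^t}\gamma(\theta),\qquad (t,\theta)\in\mathbb R\times\mathbb R/T\mathbb Z,$$
defines analytic coordinates on $\mathbb R^2\setminus\{0\}$. In them $E=\partial_t$ and $X=e^{\omega t}\partial_\theta$. We write $r=e^t$.

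The map $\sigma$ permutes the orbits of $X$ and commutes with all $\Phi_r$. So $t\circ\sigma=t+\text{const}$. Since $\sigma^2=\mathrm{id}$, we have $t\circ\sigma=t$.

For a polynomial field $Y$ and $r\ne0$ put $r\cdot Y=r^{-\omega}\Phi_r^*Y$. Then
$$\Phi_r^*(X+Y)=r^\omega(X+r\cdot Y). \tag{2}$$
A monomial field of degree at most $d$ has weight $w-p-q$ for some $w\in W_1$. The action $Y\mapsto r\cdot Y$ multiplies it by $r^{w-\Omega}$.

For small $Y$ of degree at most $d$, let $\Delta(Y)$ be the increment of $t$ during one turn of the orbit of $X+Y$ starting at $(0,-1)$. This is an analytic function with $\Delta(0)=0$. By (2), the displacement at the point $\Phi_r(0,-1)$, $r>0$, is
$$\Delta(r\cdot Y_\varepsilon)=\sum_{j\ge1}\varepsilon^jM_j(r). \tag{3}$$
Each $M_j$ is a Laurent polynomial, and the expansion (3) also holds for $r<0$.

We use two standard facts.

* The cyclicity of a perturbation of order $k$ is at most the number of positive zeros of $M_k$, counted with multiplicity. Each simple zero gives a hyperbolic limit cycle.
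* By Descartes' rule, a nonzero combination of $\nu$ distinct powers of $r$ has at most $\nu-1$ positive zeros, counted with multiplicity. By interpolation, some such combination has $\nu-1$ simple positive zeros.

### 2.2 Proof of Theorem 1

By (2),
$$X+(-1)\cdot Y_\varepsilon=(-1)^\omega\sigma^*(X+Y_\varepsilon). \tag{4}$$
Consider the return map of the left side on the negative $y$-axis, in the coordinate $t$. If $\omega$ is even, it equals the return map of $X+Y_\varepsilon$ on the $\sigma$-image of that ray. If $\omega$ is odd, it equals the inverse of that map.

Return maps on two rays are conjugate by a transition map $t\mapsto t+O(\varepsilon)$. Such a conjugation does not change the leading term $\varepsilon^kM_k$. Therefore the first nonzero coefficient in (3) satisfies
$$M_k(-r)=(-1)^\omega M_k(r). \tag{5}$$

The Taylor terms of $\Delta$ of degree $j$ contribute to $M_k$ only if $j\le k$. They contribute only powers $r^{w-j\Omega}$ with $w\in W_j$. By (1) and (5),
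$$M_k\in\operatorname{span}\{r^{w-j\Omega}:\ 1\le j\le k,\ w\in W_j^*\}. \tag{6}$$

For a pencil only $j=k$ occurs. If $\deg X\le d$, then $\Omega\in W_1$, so $W_j^*-j\Omega\subset W_k^*-k\Omega$ for all $j\le k$. Descartes' rule now gives both bounds. ∎

### 2.3 The half-return map

Let $h_X(Y)$ be the increment of $t$ along the orbit of $X+Y$ that starts at $(0,-1)$, crosses the half-plane $x>0$, and ends on the positive $y$-axis. It is analytic near $Y=0$.

**Lemma 5.** Suppose $h_X(r\cdot Y_\varepsilon)=\varepsilon^kR(r)+O(\varepsilon^{k+1})$, where $R$ is a nonzero Laurent polynomial whose exponents are all congruent to $\omega$ modulo $2$. Then $X+Y_\varepsilon$ has order $k$, and $M_k=2R$.

*Proof.* The coefficients of the expansion are Laurent polynomials, so it also holds for $r<0$. Since $p$ is odd, $\sigma$ exchanges the half-planes $x<0$ and $x>0$. By (4), it sends an arc of $X+Y_\varepsilon$ crossing the left half-plane to an arc of $X+(-1)\cdot Y_\varepsilon$ crossing the right one. The direction of time is reversed exactly when $\omega$ is odd. So the increment of $t$ across the left half-plane is
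$$(-1)^\omega\varepsilon^kR(-r)+O(\varepsilon^{k+1})=\varepsilon^kR(r)+O(\varepsilon^{k+1}).$$
Composing the two halves gives the result. ∎

## 3. Every jet is realized by a center

Let $W$ be a finite set of positive integers. For each $w\in W$ fix a polynomial field $Y_w$ of weight $w-p-q$ with $\det(E,Y_w)\not\equiv0$. Write $\lambda=(\lambda_w)_{w\in W}$ and $h_X(\lambda)=h_X(\sum\lambda_wY_w)$.

**Theorem 6.** Let $K\ge1$ and $n=\binom{|W|+K}{K}$. Let $L\ge2n$ be an even integer with $\Omega:=2pq(L+1)>\max W$. Let $h(\lambda)$ be any real polynomial of degree at most $K$ with $h(0)=0$. Then there is a center $X$ of type $(p,q)$ and weight $\Omega-p-q$, with coprime components, such that
$$h_X(\lambda)=h(\lambda)+O(|\lambda|^{K+1}).$$

Throughout the proof, $r\cdot\lambda=(r^{w-\Omega}\lambda_w)_{w\in W}$. The exponents $w-\Omega$ are distinct and negative.

### Step 1. A group of jets

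Let $\mathcal A=\mathbb R[\lambda]/(\lambda)^{K+1}$, a space of dimension $n$, with a fixed norm. An element $g\in\mathcal A$ represents the map $t\mapsto t+g(e^t\cdot\lambda)$. Composition of these maps is the analytic, associative law
$$f*g=g+f(e^{g}\cdot\lambda),$$
with identity $0$. The substitution $\lambda\mapsto e^g\cdot\lambda$ is an automorphism of $\mathcal A$. So every $g$ has a left inverse, and $(\mathcal A,*)$ is a group.

For $P\in\mathcal A$ define a vector field on $\mathcal A$ by
$$\widehat P(g)=P(e^g\cdot\lambda)=\frac{d}{ds}\Big|_{s=0}(sP)*g .$$
It is right-invariant. For each $g$, the map $P\mapsto\widehat P(g)$ is a linear isomorphism. Differentiation gives $[\widehat P_1,\widehat P_2]=\widehat{[P_1,P_2]}$, where
$$[P_1,P_2]=P_1\,\mathcal DP_2-P_2\,\mathcal DP_1,\qquad \mathcal D=\sum_w(w-\Omega)\lambda_w\frac{\partial}{\partial\lambda_w}.$$

For $R\in L^1(\mathbb R,\mathcal A)$ consider
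$$g'(\xi)=\widehat{R(\xi)}\bigl(g(\xi)\bigr),\qquad g(-\infty)=0 .$$
The part of degree $j$ of the right side involves only the parts of $g$ of degree less than $j$. So the equation is solved by $K+1$ successive integrations. It follows that $\mathcal T(R):=g(+\infty)$ exists and depends continuously on $R\in L^1$. By right invariance, solving over consecutive intervals corresponds to taking the $*$-product of the results, with later intervals on the left.

For a linear form $\ell(\lambda)$ and $(\alpha,\beta)\in U:=\mathbb R\times(0,\infty)$, put
$$G_\ell(\alpha,\beta)=\mathcal T\Bigl(\frac{\alpha}{\beta+\xi^2+\ell}\Bigr).$$
The substitution $\xi=\tan\psi$ turns the equation into an analytic one on a compact interval. So $G_\ell(\alpha,\beta)$ is analytic in $(\alpha,\beta,\ell)$. We have
$$G_\ell(0,\beta)=0,\qquad G_\ell(-\alpha,\beta)*G_\ell(\alpha,\beta)=0,\qquad \partial_\alpha G_\ell(0,\beta)=\pi(\beta+\ell)^{-1/2}. \tag{7}$$
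The second identity follows from the symmetry $\xi\mapsto-\xi$. The third is the value of $\int_{\mathbb R}(\beta+\xi^2+\ell)^{-1}d\xi$.

### Step 2. Products of the $G_\ell$ cover a neighborhood of the identity

Assume that all coefficients of $\ell=\sum b_w\lambda_w$ are nonzero.

*Claim: the elements $P_\beta=(\beta+\ell)^{-1/2}$, $\beta>0$, generate $\mathcal A$ as a Lie algebra.*

Let $\mathfrak l$ be the Lie algebra they generate. Since $P_\beta=\sum_{j\le K}\binom{-1/2}{j}\beta^{-1/2-j}\ell^j$, it contains $1$, $\ell$ and $\ell^2$. Since $[1,P]=\mathcal DP$, it contains the components of each of its elements in the eigenspaces of $\mathcal D$.

Thus $\mathfrak l$ contains each $\lambda_w$. For $w\ne w'$ it contains $\lambda_w\lambda_{w'}$, because $[\lambda_w,\lambda_{w'}]=(w'-w)\lambda_w\lambda_{w'}$. Subtracting these terms from $\ell^2$, we see that it contains $\sum b_w^2\lambda_w^2$, and hence each $\lambda_w^2$.

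Write a monomial of degree at least $3$ as $\lambda_wP$, with $w$ the largest index that occurs. The $\mathcal D$-eigenvalue of $P$ is at most $2(w-\Omega)$, which is less than $w-\Omega$. So $[\lambda_w,P]$ is a nonzero multiple of $\lambda_wP$. Induction on the degree proves the claim.

Now define $F_j:U^j\to\mathcal A$ by
$$F_j(u_1,\dots,u_j)=G_\ell(u_j)*\dots*G_\ell(u_1).$$
Let $\rho_j$ be the maximal rank of $F_j$, with $F_0=0$ and $\rho_0=0$. Taking $u_{j+1}=(0,\beta)$ shows that $\rho_{j+1}\ge\rho_j$.

Suppose $\rho_{j+1}=\rho_j$. The map $F_j$ sends a small neighborhood of a point of maximal rank onto a submanifold $\mathcal M$ of dimension $\rho_j$. For $u$ in this neighborhood, (7) shows that the image of $dF_{j+1}$ at $(u,(0,\beta))$ contains both $T_{F_j(u)}\mathcal M$ and $\widehat P_\beta(F_j(u))$. So all the fields $\widehat P_\beta$ are tangent to $\mathcal M$, and so are their iterated brackets. By the claim, $\rho_j=n$.

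Thus the ranks increase strictly until they reach $n$, and $\rho_n=n$.

Choose a point of $U^n$ at which $F_n$ has rank $n$ and all $\alpha_i\ne0$. Append the pairs $(-\alpha_i,\beta_i)$ in reverse order. Then append $(1,1),(-1,1)$ repeatedly until the length is $L$. By (7), we obtain a point of $U^L$ at which $F_L$ vanishes and has rank $n$.

Hence there are a closed ball $\mathcal B\subset\mathcal A$ about $0$, of some radius $\eta>0$, and a continuous map $s:\mathcal B\to U^L$ such that
$$F_L\circ s=\mathrm{id},\qquad \text{all }\alpha_i\ne0\text{ on }s(\mathcal B). \tag{8}$$

### Step 3. Polynomial fields that approximate these products

For a polynomial $F$ write $X_F=-F_y\partial_x+F_x\partial_y$. Let $H=x^{2q}+y^{2p}$, which has weight $2pq$. Let $(\tau,\phi)$ be the coordinates of §2.1 for the center $X_H$. The oval $H=1$ is the curve $\tau=0$. In these coordinates
$$Y_w=e^{(w-p-q)\tau}\bigl(A_w(\phi)\partial_\tau+B_w(\phi)\partial_\phi\bigr),$$
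where $A_w,B_w$ are analytic and $B_w\not\equiv0$. Put $A_\phi=\sum A_w(\phi)\lambda_w$ and $\ell_\phi=\sum B_w(\phi)\lambda_w$.

Choose a point $\phi_0$ of the oval in the open first quadrant with all $B_w(\phi_0)\ne0$. Apply Step 2 to $\ell=\ell_{\phi_0}$. Then fix $\phi_1<\dots<\phi_L$ in that quadrant, so close to $\phi_0$ that
$$\widetilde F(u)=G_{\ell_{\phi_L}}(u_L)*\dots*G_{\ell_{\phi_1}}(u_1)$$
differs from $F_L$ by at most $\eta/4$ on $s(\mathcal B)$.

Let $z_i=(x_i,y_i)$ be the point of the oval with $\phi=\phi_i$. Define
$$c_i=y_i^px^q-x_i^qy^p,\qquad c=\prod_{i=1}^Lc_i,\qquad \chi_i=\prod_{j\ne i}\frac{c_j^2}{c_j(z_i)^2}.$$
The $c_i$ have weight $pq$ and are pairwise nonproportional linear forms in $(x^q,y^p)$. So at most one of them vanishes at any nonzero point, real or complex.

Since $p$ is odd, $z_i$ is the only zero of $c_i$ on the closed right half of the oval. This zero is simple, because $X_H(c_i)<0$ in the open first quadrant. Let $\kappa_i=|dc/d\phi|(z_i)>0$.

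For $\delta>0$ and $u=((\alpha_i,\beta_i))_i\in s(\mathcal B)$, put
$$b=\delta^{-2}c^2+H\sum_i\beta_i\chi_i,\qquad
a=\delta^{-1}\sum_i\alpha_i\kappa_i\Bigl(\frac x{x_i}\Bigr)^{2q-1}\Bigl(\frac y{y_i}\Bigr)^{2p-1}\chi_i,$$
$$X_{\delta,u}=b\,X_H+a\,E .$$
The polynomial $b$ has weight $2pqL$ and is positive off the origin. The polynomial $a$ has weight $\Omega-p-q$. So $X_{\delta,u}$ has weight $\Omega-p-q$.

Write $a(\phi),b(\phi)$ for the restrictions to the oval. The orbits of $X_{\delta,u}+\sum\lambda_wY_w$ satisfy
$$\frac{d\tau}{d\phi}=\frac{a(\phi)+A_\phi(e^\tau\cdot\lambda)}{b(\phi)+\ell_\phi(e^\tau\cdot\lambda)} .$$
Let $J_\delta(u)\in\mathcal A$ be the $K$-jet at $\lambda=0$ of the increment of $\tau$ from $(0,-1)$ to the positive $y$-axis. It is continuous in $u$.

Split the range of $\phi$ on the right half of the oval into consecutive closed intervals $I_1,\dots,I_L$, with $\phi_i$ interior to $I_i$. On $I_i$ substitute $\phi=\phi_i+\delta\xi/\kappa_i$. Then
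$$J_\delta(u)=\mathcal T(R_L)*\dots*\mathcal T(R_1),\qquad
R_i(\xi)=\frac{\delta}{\kappa_i}\cdot\frac{a(\phi)+A_\phi}{b(\phi)+\ell_\phi}\in\mathcal A,$$
where $R_i$ is extended by zero outside the rescaled interval.

As $\delta\to0$, uniformly for bounded $\xi$ and $u\in s(\mathcal B)$,
$$\frac{\delta a}{\kappa_i}\to\alpha_i,\qquad \delta A_\phi\to0,\qquad b\to\beta_i+\xi^2,\qquad \ell_\phi\to\ell_{\phi_i}.$$
On $I_i$ we have $|c|\ge\text{const}\cdot|\phi-\phi_i|$, and $\sum\beta_j\chi_j$ is bounded below by a positive constant. Hence $b\ge\text{const}\cdot(1+\xi^2)$. Also $\delta a$, $A_\phi$ and $\ell_\phi$ are bounded. So all coefficients of $R_i$ are $O((1+\xi^2)^{-1})$, uniformly in $\delta\le1$ and $u$.

By dominated convergence, $R_i\to\alpha_i/(\beta_i+\xi^2+\ell_{\phi_i})$ in $L^1$, uniformly in $u$. Since $\mathcal T$ is continuous and $s(\mathcal B)$ is compact, $J_\delta\to\widetilde F$ uniformly on $s(\mathcal B)$. By (8), for small $\delta$,
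$$|J_\delta(s(g))-g|\le\eta/2\qquad\text{for all }g\in\mathcal B. \tag{9}$$

### Step 4. Coprimality

We show that for small $\delta$ and all $u\in s(\mathcal B)$, the field $X_{\delta,u}$ has no zero in $\mathbb C^2\setminus\{0\}$. Its components are then coprime.

Suppose not. By weight-homogeneity and compactness, there is a sequence $\delta\to0$ along which $u$ converges in $s(\mathcal B)$ and zeros $z_\delta$ of norm $1$ converge to some $z=(x,y)$. We have $\delta^2X_{\delta,u}\to c^2X_H$, and $X_H$ vanishes only at the origin. So $c_i(z)=0$ for some $i$.

Then $(x^q,y^p)$ is a nonzero multiple of $(x_i^q,y_i^p)$. Hence $x$, $y$, $H(z)$ and $\chi_i(z)$ are nonzero, while $\chi_j(z)=0$ for $j\ne i$. Since $\alpha_i\neq0$ on $s(\mathcal B)$, the quantity
$$\delta\,X_{\delta,u}(H)(z_\delta)=2pq\,(\delta a)(z_\delta)\,H(z_\delta)$$
has a nonzero limit. This contradicts $X_{\delta,u}(z_\delta)=0$.

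### Step 5. Conclusion

Fix a small $\delta$, and first suppose $|h|\le\eta/2$. By (9), the map $g\mapsto h+g-J_\delta(s(g))$ sends $\mathcal B$ continuously into itself. Brouwer's theorem gives $u\in s(\mathcal B)$ with $J_\delta(u)=h$. Put $X=X_{\delta,u}$.

Since $h(0)=0$, the orbit of $X$ from $(0,-1)$ reaches $(0,1)$. The $\sigma$-image of this arc is an orbit arc in the left half-plane with the same two endpoints. Since $b>0$, the two arcs form a closed orbit around the origin. Its dilates fill the punctured plane, so $X$ is a center.

This closed orbit passes through $(0,\pm1)$, so the coordinate $t$ of $X$ agrees with $\tau$ on the $y$-axis. Hence the $K$-jet of $h_X$ is $h$.

For general $h$, choose $\mu>0$ so small that $h(\mu\lambda)$ has norm at most $\eta/2$, and realize this polynomial by a center $X$. Then $\mu X$ realizes $h$. ∎

## 4. Proofs of Theorems 2 and 3

Take $W=W_1$. For each $w\in W_1$ choose a monomial $m_w$ of weight $w$ and degree between $1$ and $d+1$, and put $Y_w=X_{m_w}$. These fields are divergence-free and have degree at most $d$. They satisfy $\det(E,Y_w)=w\,m_w\not\equiv0$.

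A polynomial $P(\lambda)$ has *bidegree* $(j,w)$ if it is a combination of monomials $\lambda_{w_1}\cdots\lambda_{w_j}$ with $w_1+\dots+w_j=w$. In that case $P(r\cdot\lambda)=r^{w-j\Omega}P(\lambda)$.

Fix $k$ and an analytic curve $\lambda(\varepsilon)$ with $\lambda(0)=0$. Call a pair $(j,w)$, with $1\le j\le k$ and $w\in W_j^*$, *reached* if some polynomial $P_{j,w}$ of bidegree $(j,w)$ satisfies
$$P_{j,w}(\lambda(\varepsilon))=\varepsilon^k+O(\varepsilon^{k+1}).$$

**Lemma 7.** Suppose $\nu\ge1$ pairs are reached. Then there is a center $X$ of type $(p,q)$, with coprime components, such that $X+\sum\lambda_w(\varepsilon)Y_w$ has order $k$ and $M_k$ has $\nu-1$ simple positive zeros.

*Proof.* In Theorem 6 take $K=k$, and take $L$ so large that $\Omega>kQ(d+1)$. The exponents $w-j\Omega$ of the reached pairs are then distinct, and they are congruent to $\omega$ modulo $2$. Choose a nonzero combination $R=\sum c_{j,w}r^{w-j\Omega}$ with $\nu-1$ simple positive zeros. Realize $h=\sum c_{j,w}P_{j,w}$ by Theorem 6. Then
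$$h_X(r\cdot\lambda(\varepsilon))=\varepsilon^kR(r)+O(\varepsilon^{k+1}),$$
and Lemma 5 applies. ∎

### Proof of Theorem 2

Take $\lambda_w(\varepsilon)=\varepsilon$ for all $w$. Every pair $(k,w)$ with $w\in W_k^*$ is reached by a monomial. Lemma 7 and Theorem 1 give a pencil of cyclicity exactly $N_k-1$.

It remains to maximize $N_k$ over the weights. Put $m=k(d+1)$ and consider the pairs $(i,l)$ with $k\le i+l\le m$.

* If $q$ is odd, the parity condition says that $i+l$ is even. The number of such pairs is $(\lfloor m/2\rfloor+1)^2-\lceil k/2\rceil^2$.
* If $q$ is even, it says that $i$ is odd. The number of such pairs is $\lfloor (m+1)^2/4\rfloor-\lfloor k^2/4\rfloor$.

In each case $N_k$ is at most this number. Equality holds when $p=1$ and $q>m$, because distinct pairs then have distinct weights. The first number is the larger one when $m$ is even, and the second when $m$ is odd. Subtracting $1$ gives the stated formula. ∎

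### Proof of Theorem 3

The count above gives $N_j\le\frac14j^2d(d+2)+O(jd)$ for all weights, with an absolute implied constant. By Theorem 1,
$$Z(k,d)\le\tfrac1{24}k(k+1)(2k+1)\,d(d+2)+O(k^2d).$$
The relative error is $O(1/(kd))$.

For the lower bound take $p=1$ and $q>k(d+1)$ odd. For $j\le k$ we identify $W_j$ with the set of pairs $(i,l)$ satisfying $j\le i+l\le j(d+1)$. Each parity class of $W_j$ has $\frac14j^2d(d+2)+O(jd)$ elements. Passing to subsequences, it suffices to treat two cases.

**Case 1: $k\to\infty$, uniformly in $d\ge1$.** Let $s=\lceil\sqrt k\,\rceil$. Put
$$\lambda_{(2,0)}=\varepsilon-\varepsilon^2,\qquad \lambda_{(0,2)}=\varepsilon-\varepsilon^{s+1},$$
and set all other coordinates equal to $\varepsilon$. The polynomials
$$P'=\lambda_{(1,0)}\lambda_{(1,1)}-\lambda_{(0,1)}\lambda_{(2,0)},\qquad
P''=\lambda_{(0,1)}\lambda_{(1,1)}-\lambda_{(1,0)}\lambda_{(0,2)}$$
have bidegrees $(2,(2,1))$ and $(2,(1,2))$. Along the curve they equal $\varepsilon^3$ and $\varepsilon^{s+2}$.

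For $4s<j\le k$, write $k-j=u+sv$ with $0\le u,v<s$, and put $j'=j-2u-2v\geq j-4s$. Multiply $(P')^u(P'')^v$ by any monomial of degree $j'$. The product has degree $j$, and along the curve it equals $\varepsilon^k+O(\varepsilon^{k+1})$.

The weights of these products fill a translate of $W_{j'}$ inside $W_j$. So at least $\frac14(j-4s)^2d(d+2)-O(jd)$ pairs $(j,w)$ are reached. Summing over $j$ and applying Lemma 7,
$$Z(k,d)\ge\tfrac1{12}k^3d(d+2)\bigl(1-O(k^{-1/2})\bigr).$$

**Case 2: $k$ fixed and $d\to\infty$.** Put $D=d+1$. Represent $(i,l)\in W_j$ by the triple $(i,l,jD-i-l)$. This representation is compatible with addition. The *depth* of a point of $W_1$ is its smallest coordinate. Put $\lambda_w=\varepsilon^s$ if $w$ has depth $s$ with $1\le s\le k-1$, and $\lambda_w=\varepsilon^k$ otherwise.

Call a point of $W_j$ *good* if each of its coordinates is at distance more than $4k$ from $D\mathbb Z$. All but $O_k(D)$ points are good. We claim that $(j,w)$ is reached whenever $w\in W_j^*$ is good. For $j=1$ this is clear, since $\lambda_w=\varepsilon^k$.

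Let $2\le j\le k$ and $s=k-j+1$. While the sum of the coordinates is at least $3D$, the largest coordinate is at least $D$. Subtract the permutation of $(D-2,1,1)$ that has $D-2$ in that position. This is a point of depth $1$, and subtracting it changes each coordinate by at most $2$ modulo $D$.

After $j-2$ subtractions we have a triple of sum $2D$. Its coordinates are positive and at distance more than $2k$ from $D\mathbb Z$. Order them as $n_1\ge n_2\ge n_3$. Then $2k<n_3\le n_2<D-2k$, and
$$(n_1,n_2,n_3)=(D-n_2+s-1,\ n_2-s,\ 1)+(D-n_3-s+1,\ s,\ n_3-1).$$
The two summands are points of $W_1$ of depths $1$ and $s$.

So $w$ is a sum of $j-1$ points of depth $1$ and one point of depth $s$. The corresponding monomial equals $\varepsilon^{j-1+s}=\varepsilon^k$ along the curve, which proves the claim. Lemma 7 now gives
$$Z(k,d)\ge N_1+\dots+N_k-O_k(d)=\tfrac1{24}k(k+1)(2k+1)\,d(d+2)-O_k(d).\qquad ∎$$

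## 5. Proof of Theorem 4

Fix a center $X$ and use the coordinates of §2.1. For a polynomial $F$ put
$$\langle F\rangle(r)=r^{-\omega}\int_0^TF(\Phi_r\gamma(\theta))\,d\theta .$$

### 5.1 A criterion

Let $0\le v_-\le v_+\le\mu$ be integers. Let $B$ be a polynomial of degree at most $d-\deg X$ whose monomials have weight at most $\mu$. Let $\mathcal S$ be the span of the monomials of degree at most $d-1$ with weight in $[\omega+v_-,\omega+v_+]$. Put
$$\mathcal V_j=\{v\in\mathbb Z:\ v\equiv\omega \bmod 2,\ \ v_-\le v\le v_++(j-1)\mu\}.$$

**Lemma 8.** Suppose that for every $j\le k$ and $v\in\mathcal V_j$ there are $S\in\mathcal S$ and $0\le l\le j-1$ such that
$$\langle SB^i\rangle=0\quad(0\le i<l),\qquad \langle SB^l\rangle\text{ is a nonzero multiple of }r^v. \tag{10}$$
Then $Z(X;k,d)\ge|\mathcal V_k|-1$.

*Proof.* For $S_1,\dots,S_k\in\mathcal S$, consider the perturbation of degree $d$
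$$(1-\varepsilon B)X+S_\varepsilon E,\qquad S_\varepsilon=\sum_{i=1}^k\varepsilon^iS_i .$$
Its orbits satisfy $dt/d\theta=e^{-\omega t}S_\varepsilon/(1-\varepsilon B)$, so the displacement vanishes when $S_\varepsilon=0$. By (3), each term of $M_j$ therefore contains at most $j$ factors among the coefficients of $B$ and of the $S_i$, and at least one factor comes from the $S_i$. So all exponents of $M_j$ lie in $[v_-,v_++(j-1)\mu]$.

Let $M_j^*$ be the part of $M_j$ with exponents congruent to $\omega$ modulo $2$. We obtain a polynomial map
$$\Psi:\mathcal S^k\to\prod_{j=1}^k\operatorname{span}\{r^v:v\in\mathcal V_j\},\qquad \Psi(S_1,\dots,S_k)=(M_1^*,\dots,M_k^*),$$
with $\Psi(0)=0$.

The part of $M_j$ that is linear in $(S_1,\dots,S_k)$ is $\sum_{i\le j}\langle S_iB^{j-i}\rangle$. Given $j$ and $v\in\mathcal V_j$, choose $S$ and $l$ as in (10). Set $S_{j-l}=S$ and all other $S_i=0$. The image of this vector under $d\Psi(0)$ has its first $j-1$ components equal to zero, and its $j$-th component is a nonzero multiple of $r^v$. By triangularity, $d\Psi(0)$ is onto.

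Choose a nonzero $R\in\operatorname{span}\{r^v:v\in\mathcal V_k\}$ with $|\mathcal V_k|-1$ simple positive zeros. By the submersion theorem, $\Psi$ takes the value $(0,\dots,0,\eta R)$ for small $\eta>0$. By (5), $M_j=M_j^*$ whenever $M_1=\dots=M_{j-1}=0$. Induction gives $M_1=\dots=M_{k-1}=0$ and $M_k=\eta R$. ∎

### 5.2 A moment lemma

Let $u\in\{x,y\}$ be a coordinate of weight $Q$. The function $u\circ\gamma$ is analytic, periodic and nonconstant. So there is an integer $c_0$ such that it takes each value at most $c_0$ times per period. Put $n=3c_0k$ and
$$\mathcal P=\operatorname{span}\{x^{q(2n-i)}y^{pi}:0\le i\le2n\}.$$
The elements of $\mathcal P$ have even weight $2npq$ and degree at most $2nQ$.

**Lemma 9.** Let $b\ge1$ and $0\le i_0\le2k$ be integers. Let $F$ be a monomial such that $Fu^{i_0b}$ has even weight. Then some $P\in\mathcal P$ satisfies, for $0\le i\le 2k$,
$$\int_\gamma FPu^{ib}\,d\theta=\begin{cases}1,&i=i_0,\\0,&i\ne i_0.\end{cases}$$

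*Proof.* The map $\sigma$ preserves $\gamma$ and the measure $|d\theta|$, and it exchanges the two halves of $\gamma$. So a polynomial of odd weight has integral zero. A polynomial of even weight has integral equal to twice its integral over $\gamma^+=\gamma\cap\{x>0\}$.

Let $I$ be the set of $i\in\{0,\dots,2k\}$ for which $Fu^{ib}$ has even weight. It suffices to show that the functionals $P\mapsto\int_{\gamma^+}FPu^{ib}d\theta$, $i\in I$, are linearly independent on $\mathcal P$.

Let $\psi=F\sum_{i\in I}a_iu^{ib}$, with the $a_i$ not all zero. The sum is a polynomial of degree at most $2k$ in $u^b$, so it vanishes for at most $4k$ real values of $u$. The monomial $F$ has at most one zero on $\gamma^+$. Hence $\psi$ has at most $4kc_0+1\le2n$ zeros on $\gamma^+$.

Since $p$ is odd, $\zeta=y^p/x^q$ maps $\gamma^+$ homeomorphically onto $\mathbb R$. The elements of $\mathcal P$ are $x^{2nq}$ times the polynomials of degree at most $2n$ in $\zeta$. So we can choose a nonzero $P\in\mathcal P$ that changes sign exactly where $\psi$ does. Then $\int_{\gamma^+}P\psi\,d\theta\ne0$, which proves independence. ∎

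### 5.3 Proof of part (a)

By (6), the exponents of $M_k$ have a fixed parity and lie in $[-k\Omega,kQ(d+1)]$. Hence
$$Z(X;k,d)\le\tfrac12Qkd+\tfrac12k(Q+\Omega).$$

For the lower bound put
$$b=\Bigl\lfloor\frac{d-\deg X}2\Bigr\rfloor,\qquad B=u^b+u^{2b},\qquad \mu=2Qb,\qquad v_-=C_1k,\qquad v_+=Qd-C_1k,$$
where the integer $C_1$ is chosen as follows.

Every integer $w\ge pq$ is the weight of a monomial of degree at most $w/Q+Q$: take the exponent of the coordinate other than $u$ to be less than $Q$. Since $n=3c_0k$, we can choose $C_1$, depending only on $X$, so that both of the following hold:

* $v_+\le\mu$;
* for each integer $v'\in[v_-,v_+]$ there is a monomial $F$ such that the elements of $F\mathcal P$ have weight $\omega+v'$ and degree at most $d-1$.

If $d\ge Ck$ with $C$ large, then also $b\ge1$ and $v_+-v_-\ge Qb$.

Let $j\le k$ and $v\in\mathcal V_j$. Since $v_+-v_-\ge Qb$, we can write $v=v'+i_0Qb$ with $v'\in[v_-,v_+]$ and $0\le i_0\le2(j-1)$. Take the monomial $F$ corresponding to $v'$. The weight of $Fu^{i_0b}$ is $\omega+v-2npq$, which is even. Let $P$ be given by Lemma 9, and put
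$$S=FP\in\mathcal S,\qquad l=\lceil i_0/2\rceil\le j-1.$$

The polynomial $B^i$ is a combination of $u^{ib},u^{(i+1)b},\dots,u^{2ib}$ with positive coefficients. The monomial $u^{i_0b}$ does not occur in $B^i$ for $i<l$, and it does occur in $B^l$. So (10) holds. Lemma 8 gives
$$Z(X;k,d)\ge\tfrac12\bigl(v_+-v_-+(k-1)\mu\bigr)-1\ge\tfrac12Qkd-Ck,$$
after enlarging $C$. ∎

### 5.4 Proof of part (b)

Here $X=-y\partial_x+x\partial_y$, $p=q=1$ and $\omega=0$. Put $m=d-1$.

The upper bound is Iliev's [7]. It also follows from §2. Translating the perturbed equilibrium to the origin preserves the degree and $M_k$, and removes the constant terms of $Y_\varepsilon$. So $M_k$ is an even polynomial in $r$ of degree at most $km$.

For the lower bound use polar coordinates $(r,\vartheta)$. The function $r^s\cos i\vartheta$ is a polynomial of degree $s$ whenever $s\ge i\ge0$ and $s\equiv i\bmod2$. Choose $\nu\in\{2,3\}$ with $\nu\equiv m$, and $m'\in\{3k-2,3k-1\}$ with $m'\equiv m-1$, both modulo $2$. Since $d\ge6k$, we have $m-m'\ge3k$. Put
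$$B=r^m\cos\nu\vartheta+r^{m'}\cos(\nu-1)\vartheta,\qquad v_-=0,\qquad v_+=\mu=m .$$

Let $j\le k$, and let $v$ be even with $0\le v\le jm$. If $v\le m$, then (10) holds with $l=0$ and $S=r^v$.

Otherwise write $v=lm+s$ with $1\le l\le j-1$ and $1\le s\le m$. Then $s\equiv l\nu \bmod 2$. For $i<l$, all frequencies of $B^i$ in $\vartheta$ are at most $(l-1)\nu<l\nu-1$. In $B^l$, the coefficients of $\cos l\nu\vartheta$ and $\cos(l\nu-1)\vartheta$ are positive multiples of $r^{lm}$ and $r^{(l-1)m+m'}$, respectively.

* If $s\ge l\nu$, take $S=r^s\cos l\nu\vartheta$.
* If $s<l\nu$, take $S=r^{s+m-m'}\cos(l\nu-1)\vartheta$. The exponent has the parity of $l\nu-1$. It exceeds $l\nu-1$ because $m-m'\ge3k$. It is at most $m$ because $s<3(k-1)\le m'$.

In both cases $S\in\mathcal S$ and (10) holds. Since $|\mathcal V_k|=\lfloor km/2\rfloor+1$, Lemma 8 gives $Z(X;k,d)\ge\lfloor k(d-1)/2\rfloor$. ∎
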